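\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Nevo's Theorem on Higher Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevo proved that if Van Kampen's obstruction in dimension $m$ is
nonzero for a minor of a simplicial complex $K$, then it is nonzero
for $K$. We give a proof which involves no computation with chains.
For an admissible contraction of a vertex $u$ to a vertex $v$, send
the barycenter of each newly created face to $u$, and the barycenter
of every other face to one of its own vertices. This defines a
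simplicial map back to $K$ which keeps disjoint faces disjoint, and
the theorem follows by naturality, over $\Z_2$ and over $\Z$ alike.
\end{abstract}

\section{Introduction}\label{secIntro}
A graph with a nonplanar minor is nonplanar. Nevo \cite{Nevo} defined
minors for all finite simplicial complexes and proved a counterpart of
this fact for Van Kampen's obstruction. The purpose of this note is to
give a simpler proof of his theorem.

All complexes here are finite. A \emph{missing face} of a complex $K$
is an inclusion-minimal set of vertices which is not a face. Given
distinct vertices $u,v$ of $K$, let $p$ be the map which sends $u$ to
$v$ and fixes the other vertices, and put $K'=\{p(S): S\in K\}$. The
passage from $K$ to $K'$ is an \emph{admissible contraction} if
\begin{equation}\label{eqAdm}
\text{no missing face of $K$ of dimension $\leq\dim K$ contains both
$u$ and $v$.}
\end{equation}
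A \emph{deletion} is the passage to a subcomplex. The \emph{minors} of
$K$ are the complexes $H$ reachable from $K$ by steps of these two
kinds; in symbols, $H<K$. Write $\Sm^m(L)$ for the $m$-th Van Kampen
obstruction of a complex $L$ over $\Z_2$, that is, the $m$-th Smith
class of its deleted join.

\begin{thm}[Nevo {\cite[Theorem 1.1]{Nevo}}]\label{thmMain}
For every $m\geq 0$, if $H<K$ and $\Sm^m(H)\neq 0$, then
$\Sm^m(K)\neq 0$.
\end{thm}

Combining this with the results of Van Kampen \cite{VanKampen} and
Flores \cite{Flores}, Nevo concluded that a complex embeddable in
$S^{2d}$ cannot have the $d$-skeleton of the $(2d+2)$-simplex among
its minors.

We deduce Theorem \ref{thmMain} from a statement which does not
mention cohomology. For a point $x$ of the geometric realization
$|L|$, let $\supp x$ be the smallest face of $L$ containing it. Call a
continuous map $|H|\to|K|$ \emph{separating} if it takes any two
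points with disjoint supports to points with disjoint supports.

\begin{thm}\label{thmMap}
If $H<K$, then there is a separating map $|H|\to|K|$.
\end{thm}

The plan of mapping the minor back into $K$, one contraction at a
time, is Nevo's. He writes down a map of chain groups, expands both
sides of $\partial\phi=\phi\partial$, matches the terms by an
inductive observation about faces, and passes to deleted joins through
tensor products. The integral obstruction requires a second, signed,
computation, whose details are omitted in \cite{Nevo}. Wagner
\cite{Wagner} later used chain maps which preserve disjointness to
define homological minors.

The closest geometric work is that of Melikhov \cite{Melikhov}. He
notes that a contraction satisfying the Link Condition
$\lk(u)\cap\lk(v)=\lk(\{u,v\})$ has collapsible point-inverses, and
shows by PL topology that minors inherit PL embeddability in a sphere.
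(See also \cite{ALS} for the preservation of homotopy type.) Theorem
\ref{thmMap} can be obtained from that viewpoint too: reduce to the
Link Condition, show that the preimages of simplices are contractible,
and build a map skeleton by skeleton. Our contribution is the explicit
rule (\ref{eqRule}) below and its one-paragraph verification from
(\ref{eqAdm}). It replaces these three steps, as well as both of the
chain computations.

Section \ref{secBackground} recalls the definition of the obstruction.
Section \ref{secProof} contains the proofs of Theorems \ref{thmMap}
and \ref{thmMain}, and Section \ref{secOverZ} treats integer
coefficients.

\section{Topological background}\label{secBackground}
The material of this section is standard; see \cite{Wu},
\cite[Section 5.5]{Matousek} and \cite[Section 2]{Nevo}.

Let $X$ be a space with a fixed-point-free involution $\tau$. Let
$C(X)$ be its singular cochain complex over $\Z_2$, and $C_S(X)$ the
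subcomplex of $\tau$-invariant cochains, with cohomology $H_S^*(X)$.
Since $\tau$ permutes the singular simplices freely, the sequence
$$0\longrightarrow C_S(X)\longrightarrow C(X)
\xrightarrow{\,1+\tau\,}C_S(X)\longrightarrow 0$$
is exact. The \emph{Smith class} $s^m(X)\in H_S^m(X)$ is the result of
applying its connecting homomorphism $m$ times to the class of the
constant $0$-cochain $1$. An equivariant map $h:X\to Y$ induces a map
between the two exact sequences which takes $1$ to $1$, and so
\begin{equation}\label{eqNatural}
h^*s^m(Y)=s^m(X).
\end{equation}

The \emph{deleted join} $L_*$ of a complex $L$ is the subcomplex of
$L*L$ formed by the joins of two disjoint, possibly empty, faces. Its
points are the formal combinations $tx\oplus(1-t)y$ with $x,y\in|L|$
and $0\leq t\leq 1$, where $\supp x\cap\supp y=\emptyset$ is required
when $0<t<1$. Exchanging the two copies of $L$ is a fixed-point-free
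involution, and by definition $\Sm^m(L)=s^m(|L_*|)$.

\medskip\noindent
\textbf{Remark}: Simplicial cochains, which are used in \cite{Nevo},
give the same class. Indeed, an order on the vertices of $L$ orders
each face of $L_*$ compatibly with $\tau$. Restriction from singular
to simplicial cochains is then a map of the exact sequences, and it
induces the usual isomorphisms in cohomology for $|L_*|$ and for its
quotient by $\tau$.

\section{A proof of Theorem \ref{thmMain}}\label{secProof}
When an edge $uv$ of a graph is contracted to $v$, a new edge $vw$ can
be drawn in the original graph as the path $v,u,w$, with its midpoint
at $u$. We do the same in every dimension.

Let $K'$ arise from $K$ by the admissible contraction $p:u\mapsto v$.
If $S\in K$ and $p(S)\notin K$, then $p(S)\not\subseteq S$, so $S$
contains $u$ but not $v$. Thus
\begin{equation}\label{eqNew}
F\in K'\setminus K\quad\Longrightarrow\quad
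v\in F\ \text{ and }\ (F\setminus\{v\})\cup\{u\}\in K.
\end{equation}
Recall that the barycentric subdivision $\sd K'$ has the nonempty
faces of $K'$ as its vertices, and the chains of such faces as its
simplices. For each nonempty $F\in K'$ set
\begin{equation}\label{eqRule}
g(F)=\begin{cases}
\text{any vertex of }F & \text{if } F\in K,\\
u & \text{if } F\notin K.
\end{cases}
\end{equation}
The first line is the classical simplicial approximation to the
identity.

\begin{lem}\label{lemSimplicial}
$g$ is a simplicial map from $\sd K'$ to $K$.
\end{lem}
\begin{proof}
Otherwise take a shortest chain
$F_0\subsetneq\dots\subsetneq F_k=F$ whose image $T$ is not a face of
$K$. Then $T$ is a missing face, $T\subseteq F\cup\{u\}$, and
$\dim T\leq k\leq\dim F\leq\dim K$. If $F\in K$, then every $F_i$ is in
$K$, so $T\subseteq F$. If $F\notin K$, then $u=g(F)\in T$, so
$v\notin T$ by (\ref{eqAdm}); hence $T$ lies in
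$(F\setminus\{v\})\cup\{u\}$, which is in $K$ by (\ref{eqNew}). In both
cases $T$ is contained in a face of $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMap}]
Inclusions of subcomplexes are separating, and so are compositions of
separating maps. It therefore suffices to treat one admissible
contraction. By Lemma \ref{lemSimplicial}, $g$ extends linearly to a
continuous map $|K'|=|\sd K'|\to|K|$. By (\ref{eqNew}) and
(\ref{eqRule}), $p(g(F))\in F$ for every $F$. A point $x\in|K'|$ is a
convex combination of the barycenters of a chain of subsets of
$\supp x$, so
$$\supp g(x)\subseteq p^{-1}(\supp x).$$
Disjoint sets have disjoint preimages, hence $g$ is separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $f:|H|\to|K|$ be separating. Then
$$tx\oplus(1-t)y\ \longmapsto\ tf(x)\oplus(1-t)f(y)$$
is an equivariant map $|H_*|\to|K_*|$. By (\ref{eqNatural}) it pulls
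$\Sm^m(K)$ back to $\Sm^m(H)\neq 0$, so $\Sm^m(K)\neq 0$.
\end{proof}

\noindent
\textbf{Remarks}: (1) Nevo also allows a weaker, local, form of
admissibility, in which the bound $\dim K$ in (\ref{eqAdm}) becomes
$\ell+1$, where $\ell=\min\{\dim\lk(u),\dim\lk(v)\}$. Our proof covers
this form. Exchanging $u$ and $v$ changes $K'$ only by an isomorphism,
so assume $\ell=\dim\lk(u)$. Admissibility was used only in the case
$F\notin K$ of Lemma \ref{lemSimplicial}, and there (\ref{eqNew}) gives
$\dim T\leq\dim F\leq\ell+1$.

(2) A continuous map from $|K|$ to a space $Y$ is an \emph{almost
$r$-embedding} if no $r$ points with pairwise disjoint supports have
the same image. Precomposition with a separating map preserves this
property. So, for every $Y$ and every $r\geq 2$, the complexes which
almost $r$-embed in $Y$ form a minor-closed class.

\begin{ex}
Consider the complex $K$ of \cite[Example 3.5]{Nevo}. It is obtained
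from the $2$-skeleton $H$ of the simplex on $\{1,\dots,7\}$ by removing
the triangles $127,137,237$ and adding $128,138,238,178,278,378$. The
admissible contraction $8\mapsto 7$ turns $K$ into $H$, and the new
faces are the three removed triangles. The map $g$ sends their
barycenters to $8$. Thus it spreads $127$ over the disk
$128\cup178\cup278$, treats $137$ and $237$ similarly, and maps every
other face of $H$ onto itself.
\end{ex}

\section{The integral obstruction}\label{secOverZ}
The \emph{deleted product} of a complex $L$ is the space
$$L_\times=\{(x,y)\in|L|\times|L|:\ \supp x\cap\supp y=\emptyset\}$$
with the involution $\tau(x,y)=(y,x)$. It admits an equivariant map
$i_L$ to the antipodal sphere $S^\infty$, and any two such maps are
equivariantly homotopic. Let $H^m_{\rm eq}$ denote the $m$-th
cohomology of the complex of integral cochains $c$ with
$\tau c=(-1)^mc$, and fix a generator $z$ of $H^m_{\rm eq}(S^\infty)$.
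The integral Van Kampen obstruction is
$o^m(L)=i_L^*(z)\in H^m_{\rm eq}(L_\times)$; see \cite{Wu} and
\cite[Section 4]{Nevo}.

\begin{thm}[Nevo {\cite[Theorem 4.2]{Nevo}}]
For every $m\geq 0$, if $H<K$ and $o^m(H)\neq 0$, then $o^m(K)\neq 0$.
\end{thm}
\begin{proof}
Take a separating map $f:|H|\to|K|$ from Theorem \ref{thmMap}. Then
$f\times f$ maps $H_\times$ equivariantly into $K_\times$, so we may
choose $i_H=i_K\circ(f\times f)$. This gives
$o^m(H)=(f\times f)^*o^m(K)$.
\end{proof}

\end{document}
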